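\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\xo}{x_{opt}}
\newcommand{\xt}{\tilde x_{opt}}

\title{Least Squares Approximation with Two Nonzeros per Column}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A least squares problem with $n$ constraints and $d\ll n$ variables can be solved approximately by multiplying it by a random matrix and solving the smaller problem that results. We prove that a random matrix with two nonzero entries per column and $O(d/\epsilon)$ rows gives a $(1+\epsilon)$-approximation for every input. Neither parameter can be improved. Thus two additions per nonzero entry of the input matrix $A$ reduce the problem to one of size $O(d/\epsilon)\times d$. All earlier guarantees with this many rows required a sparsity that grows with $d$. Our matrix is known to be neither a subspace embedding nor a subspace injection with constant distortion, so the proof takes a different route. We also give an iterative algorithm that reaches any accuracy $\epsilon\ge n^{-O(1)}$ in $O(\nnz(A)+n+d^\omega)$ time, and a lower bound on the number of matrix-vector products that such algorithms need.
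\end{abstract}

\section{Introduction}

Let $A\in\R^{n\times d}$ and $b\in\R^n$, with $n\gg d$. The least squares problem asks for
\begin{equation}\label{eq:ls}
\Z=\min_{x\in\R^d}\|Ax-b\|,
\end{equation}
and its solution of minimum norm is $\xo=A^\dagger b$. Classical direct methods take $O(nd^2)$ time. Drineas, Mahoney, Muthukrishnan, and Sarl\'os~\cite{DMMS}, building on~\cite{DMM,Sar}, showed that one may instead draw a short random matrix $S$, independent of the data, and return
\begin{equation}\label{eq:sas}
\xt=(SA)^\dagger Sb .
\end{equation}
Their $S$ is a Randomized Hadamard Transform followed by sampling or by a sparse projection. For fixed $\epsilon$, and $n\le e^d$ sufficiently larger than $d$, they obtain a $(1+\epsilon)$-approximation in $O(nd\ln d)$ time.

The method~\eqref{eq:sas}, now called sketch-and-solve, has two costs: forming $SA$, and solving a problem with as many constraints as $S$ has rows. Much later work trades one against the other. We show that a single simple matrix minimizes both.

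\subsection{Our results}

Call $S\in\R^{2m\times n}$ a \emph{two-sparse sketch} if each column has one nonzero entry in a uniformly random position among the first $m$ rows and one among the last $m$ rows, these entries are random signs, and all choices are independent. In other words, $S$ is a stack of two CountSketch matrices, or a SparseStack matrix of sparsity two. We always take $m$ to be a multiple of four.

As in~\cite{DMMS}, we assume that $A$ has rank $d$ and we count exact arithmetic operations. We write $\nnz(A)$ for the number of nonzero entries of $A$ and $\kappa(A)$ for its condition number, and we let $\gamma=\|A\xo\|/\|b\|$.

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times d}$, $b\in\R^n$, and $\epsilon\in(0,1)$. Consider the guarantees
\begin{equation}\label{eq:guar}
\|A\xt-b\|\le(1+\epsilon)\Z,\qquad
\|\xo-\xt\|\le\sqrt\epsilon\,\kappa(A)\sqrt{\gamma^{-2}-1}\,\|\xo\|,
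\end{equation}
the second of which applies when $\gamma>0$.
\begin{enumerate}
\item[(a)] If $S$ is a two-sparse sketch with $O(d/\epsilon)$ rows, then $\xt=(SA)^\dagger Sb$ satisfies~\eqref{eq:guar} with probability at least $.95$.
\item[(b)] Fix $\omega>2$ such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ time. If $\epsilon\ge n^{-O(1)}$, then a vector satisfying~\eqref{eq:guar} with probability at least $.8$ can be computed in $O(\nnz(A)+n+d^\omega)$ time.
\end{enumerate}
\end{theorem}

Precise statements are Theorems~\ref{thm:one} and~\ref{thm:two}. Part~(a) is the main result. It assumes no relation among $n$, $d$, and $\epsilon$, and nothing about the leverage scores of $A$. It is best possible in three respects.

First, one nonzero per column forces $\Omega(d^2)$ rows, by the birthday argument of~\cite{NNlow}. Let $n$ be large and let $A$ consist of $d$ random columns of the identity. With $o(d^2)$ rows, $SA$ is rank deficient with probability $1-o(1)$. If $b=Ax$ for a Gaussian $x$, then $\Z=0$, but $x$ cannot be recovered from the sketch.

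Second, even a dense sketch needs order $d/\epsilon$ rows when $n$ is large. See~\cite{CW09,PW}, and~\cite{EW} for the sharp form of this statement in mean square.

Third, fix $\epsilon$. Part~(a) then reduces~\eqref{eq:ls}, in $O(\nnz(A)+n+d^2)$ time, to one square linear system of order $O(d)$, namely the augmented system of the sketched problem. Any algorithm for~\eqref{eq:guar} must read its input and must solve square systems of order $d$ exactly. So constant-accuracy least squares costs the same as reading the input and solving one such system, whatever the complexity of the latter turns out to be.

The difficulty in~(a) is that $S$ does shrink some vectors in the column space of $A$ by a factor that is unbounded as $d$ grows~\cite{HRT}. We show that these directions carry little of the error. We view $S$ as a random bipartite graph and control the inverse of the sketched Gram matrix by a sum over paths. We then bound the error of the sketched solution directly, by resampling one column of $S$ at a time.

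Part~(b) is more elementary. For smaller $\epsilon$ its algorithm makes $O(1+\ln(1/\epsilon)/\ln n)$ passes over $A$. Theorem~\ref{thm:lower} gives a lower bound of this order, for $n\ge d^{1+\Omega(1)}$, in a matrix-vector model. We do not claim such a bound for unrestricted algorithms.

\subsection{Related work}

Four lines of work are closest to ours.
\begin{itemize}
\item \emph{Sparse embeddings.} Clarkson and Woodruff~\cite{CW13} introduced input-sparsity time algorithms. With one nonzero per column, $O(d^2+d/\epsilon)$ rows suffice~\cite{MM,NN}. For constant distortion, Cohen~\cite{Coh} obtained $O(d^{1+\eta}\ln d)$ rows with $O(1/\eta)$ nonzeros. Chenakkod, Derezi\'nski, Dong, and Rudelson~\cite{CDDR} obtained $O(d)$ rows with $O(\ln^4d)$ nonzeros. Heidary~\cite{Hei} reduced the latter to $O(\ln d)$, proving the conjecture of Nelson and Nguyen~\cite{NN}. Yang~\cite{Yang} treats embeddings of optimal dimension built from two Randomized Hadamard Transforms.

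\item \emph{Subspace injections.} Cama\~no, Epperly, Meyer, and Tropp~\cite{CEMT} showed that a lower bound on singular values suffices for constant-factor least squares, and conjectured that constant sparsity gives such a bound with $O(d)$ rows. Huang, Rudelson, and Tikhomirov~\cite{HRT} disproved the conjecture. Beretta et al.~\cite{BBG} showed that sparsity $O(\sqrt{\ln d})$ suffices and is nearly necessary. To our knowledge, theirs is the smallest sparsity previously known to give even a constant-factor approximation with $O(d)$ rows. Injectivity alone does not imply relative error~\cite{TW}. Theorem~\ref{thm:main}(a) shows that the least squares consequence of the false conjecture is true, with relative error and sparsity two.

\item \emph{Running time.} Following~\cite{CCKW,CSWZ}, the best bound we know of is $O(\nnz(A)/\eta+d^\omega+d^{2+\eta}/\epsilon)$~\cite{CDDR}. The reduction to $O(d)$ rows used there costs $O(\nnz(A)/\eta+d^{2+\eta}\operatorname{polylog}d)$. Preconditioned iteration~\cite{RT,CW13} instead pays $O((\nnz(A)+d^2)\ln(1/\epsilon))$ after the preconditioner is built. For $\epsilon=1/n$ and $\nnz(A)\ge d^\omega$, both bounds exceed ours by at least a logarithmic factor. Our second algorithm is a form of the iterative Hessian sketch~\cite{PW,CD}. That larger Gaussian or Hadamard sketches reduce the number of iterations is known~\cite{MSM,LP}. What we add is that each iteration can run in input-sparsity time without factoring the large sketch.

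\item \emph{Techniques.} Cheung, Kwok, and Lau~\cite{CKL} preserve \emph{rank} with two generic nonzeros per column. The exchangeability step in Lemma~\ref{lem:half} is the one used in~\cite{CLM} for uniform sampling. That lemma plays a role similar to the localization step of~\cite{BBG}, which is proved differently. The path expansion is in the spirit of the cavity method for sparse random matrices~\cite{BLS}, and Lemma~\ref{lem:stable} is a stability argument in the sense of~\cite{BE}.
\end{itemize}

\subsection{Empirical performance of sparse sketches}

We report no experiments, and the constant in our proof is far too large to guide an implementation. Sketches with a small constant number of nonzeros per column have been observed to behave much like Gaussian ones~\cite{CEMT,EW}. Theorem~\ref{thm:main}(a) shows that, for sketch-and-solve with two nonzeros, the Gaussian error rate holds up to a constant in every dimension and for every input.

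\subsection{Outline}

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:struct} gives two conditions that imply~\eqref{eq:guar}. Section~\ref{sec:one} verifies them for the two-sparse sketch. Section~\ref{sec:two} treats the iterative algorithm. The Appendix contains the path expansion and the proof of the lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_*$ for the nuclear norm. The letter $C$ denotes absolute constants that may change from line to line, and $f\lesssim g$ means $f\le Cg$.

Let $U\in\R^{n\times d}$ be an orthonormal basis of the column space of $A$, with rows $u_1^T,\dots,u_n^T$. Then $\sum_iu_iu_i^T=I$, $\|u_i\|\le1$, and $\sum_i\|u_i\|^2=d$. Write $b-A\xo=\Z r$, where $r$ is a unit vector with $U^Tr=0$. (If $\Z=0$, any such $r$ will do; we may append a zero row to ensure $n>d$.)

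We regard the rows of $S$ as \emph{vertices}, split into two sides $V_1,V_2$ of size $m$. Each $i\in[n]$ is an \emph{edge} joining the two rows in which column $i$ is nonzero. We write $i\sim v$ if $v$ is an endpoint of $i$. We set $X=SU$, and denote its rows by $x_v^T$, so that $x_v=\sum_{i\sim v}S_{vi}u_i$.

\subsection{Linear algebra background}

For $t>0$ and matrices $B,B'$ of the same size,
\begin{equation}\label{eq:lip}
\|(B^TB+tI)^{-1}-(B'^TB'+tI)^{-1}\|_*\le t^{-3/2}\|B-B'\|_* .
\end{equation}
Indeed, the derivative of $Y=(B^TB+tI)^{-1}$ in direction $D$ is $-Y(D^TB+B^TD)Y$, while $\|Y\|\le1/t$ and $\|BY\|\le1/(2\sqrt t)$. For symmetric $D$ we have $\sum_i|u_i^TDu_i|\le\|D\|_*$ and $\sum_j|D_{jj}|\le\|D\|_*$. For positive definite $M$ we have $u^TM^{-1}u=\max_{\theta\neq0}(u^T\theta)^2/\theta^TM\theta$.

\subsection{Probabilistic inequalities}

Khintchine's inequality states that, for vectors $z_j$, independent signs $\sigma_j$, and an integer $p\ge1$,
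\begin{equation}\label{eq:khin}
\E\Big\|\sum_j\sigma_jz_j\Big\|^{2p}\le(2p-1)!!\,\Big(\sum_j\|z_j\|^2\Big)^p .
\end{equation}
McDiarmid's inequality states that if a function $\phi$ of independent variables changes by at most $c_i$ when the $i$-th variable changes, then $\Prb[|\phi-\E\phi|\ge y]\le2\exp(-2y^2/\sum_ic_i^2)$.

For a two-sparse sketch and fixed matrices $B,B'$ with $n$ rows, $\E S^TS=2I$ and
\begin{equation}\label{eq:amm}
\E\|B^T(S^TS-2I)B'\|_F^2\le\frac4m\|B\|_F^2\|B'\|_F^2 .
\end{equation}
To see this, take columns $x$ of $B$ and $y$ of $B'$. Each of the two independent halves of $S$ contributes variance $m^{-1}\sum_{i\ne j}(x_i^2y_j^2+x_iy_ix_jy_j)\le2\|x\|^2\|y\|^2/m$.

\section{A structural result with regularization}\label{sec:struct}

The structural lemma of~\cite{DMMS} requires $\lambda_{\min}(X^TX)$ to be at least a constant, which fails for our sketch. We allow it to be small, and in exchange we ask for accuracy of a ridge regression. For some $t>0$, our conditions are
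\begin{align}
\lambda_{\min}(X^TX)&\ge t,\label{eq:c1}\\
\|(X^TX+tI)^{-1}X^TSr\|^2&\le\epsilon/4 .\label{eq:c2}
\end{align}
The parameter $t$ appears only in the analysis.

\begin{lemma}\label{lem:struct}
If~\eqref{eq:c1} and~\eqref{eq:c2} hold, then the vector~\eqref{eq:sas} satisfies
\begin{equation}\label{eq:err}
\|A(\xt-\xo)\|^2\le\epsilon\Z^2 .
\end{equation}
Any vector that satisfies~\eqref{eq:err} satisfies~\eqref{eq:guar}.
\end{lemma}
\begin{proof}
Let $G=X^TX$. The normal equations give $A(\xt-\xo)=\Z\,UG^{-1}X^TSr$. By~\eqref{eq:c1}, $\|G^{-1}(G+tI)\|\le2$, so~\eqref{eq:c2} implies~\eqref{eq:err}. The rest is as in~\cite{DMMS}. By Pythagoras, $\|A\xt-b\|^2\le(1+\epsilon)\Z^2$. Also $\|\xt-\xo\|\le\sqrt\epsilon\Z/\sigma_{\min}(A)$, and $\Z=\sqrt{\gamma^{-2}-1}\,\|A\xo\|$.
\end{proof}

\section{A sketch-and-solve algorithm}\label{sec:one}

\subsection{The algorithm and its guarantee}

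\begin{framed}
\noindent\textbf{Algorithm 1.} \textbf{Input:} $A$, $b$, $\epsilon\in(0,1)$. \textbf{Output:} $\xt\in\R^d$.
\begin{enumerate}
\item Let $m=4\lceil C_0d/\epsilon\rceil$ and draw a two-sparse sketch $S\in\R^{2m\times n}$.
\item Form $SA$ and $Sb$ in one pass over the data.
\item Return $\xt=(SA)^\dagger Sb$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:one}
There is an absolute constant $C_0$ such that, with probability at least $.95$, the output of Algorithm~1 satisfies~\eqref{eq:err}, and hence~\eqref{eq:guar}. The algorithm uses $2\nnz(A)$ additions and subtractions, $O(n+d^2/\epsilon)$ further operations, and one exact least squares solve of size $O(d/\epsilon)\times d$.
\end{theorem}

The case $m>1000d^2$ is easy and is left to Section~\ref{sec:complete}. Until then, and in Section~\ref{app:path}, we assume
\begin{equation}\label{eq:range}
C_0d\le m\le1000d^2 .
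\end{equation}
No implied constant depends on $C_0$, which is chosen last. By~\eqref{eq:range}, a large $C_0$ makes $d/m$ small and $d$ large. We set
\[
t=d^{-1/9},\qquad K=d^{1/40},\qquad \delta=2\exp(-d^{1/3}/400).
\]
Note that $K^{10}\ge t^{-2}$, and that $\sqrt\delta$ times any fixed power of $d$ is at most $1/m$ for large $d$. Finally, let
\[
M=X^TX+tI,\qquad Y=M^{-1},\qquad y_i=u_i^TYu_i,\qquad f_i=\min\{K,\max\{1,y_i\}\}.
\]
Then $\sum_iy_i=\tr Y$ and $y_i\le\|u_i\|^2/t$. The number $y_i$ measures how poorly the sketch determines the $i$-th coordinate of a vector in the column space of $A$.

\subsection{The effect of the two-sparse sketch}

For any matrix $X$ with rows $x_v^T$, and any set $\HH$ of rows, define
\begin{align*}
q_v(X)&=x_v^T\Big(tI+\sum_{v'\ne v}x_{v'}x_{v'}^T\Big)^{-1}x_v,\qquad
\Psi(X)=\sum_v\min\{K,1+q_v(X)\}^{10},\\
\Phi_\HH(X)&=\sum_{i=1}^n\min\Big\{1,\;u_i^T\Big(tI+\sum_{v\in\HH}x_vx_v^T\Big)^{-1}u_i\Big\}.
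\end{align*}

\begin{lemma}\label{lem:conc}
Each of $\tr Y$, $\Phi_\HH$, and $\Psi$ is a $10d^{1/3}$-Lipschitz function of $X$ in the nuclear norm. For $X=SU$, each differs from its mean by less than $d$ with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:lip}, the first two have Lipschitz constant $t^{-3/2}=d^{1/6}$. For the third, the Sherman--Morrison formula gives
\[
(1+q_v)^{-1}=1-x_v^TYx_v=t\,[(XX^T+tI)^{-1}]_{vv}.
\]
The map $\xi\mapsto\min\{K,1/\xi\}^{10}$ is $10K^{11}$-Lipschitz on $(0,\infty)$. So $\Psi$ has Lipschitz constant $10K^{11}t^{-1/2}\le10d^{1/3}$. Changing column $i$ of $S$ changes $X$ by at most $2\sqrt2\|u_i\|$ in nuclear norm. McDiarmid's inequality therefore applies with $\sum_ic_i^2=800d^{5/3}$.
\end{proof}

The next lemma says that half of one side already determines all but $O(d)$ coordinates well.

\begin{lemma}\label{lem:half}
If $\HH\subset V_1$ is a fixed set of $m/2$ rows, then $\Prb[\Phi_\HH>226d]\le\delta$.
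\end{lemma}
\begin{proof}
Split $\HH$ into sets $\HH_1,\HH_2$ of size $m/4$. For $k=1,2$, let $Y_k=(tI+\sum_{v\in\HH_k}x_vx_v^T)^{-1}$, let $J_k$ be the set of edges with no endpoint in $\HH_k$, and let $\Phi_k=\sum_{i\in J_k}\min\{1,u_i^TY_ku_i\}$. Every edge lies in $J_1$ or $J_2$, so $\Phi_\HH\le\Phi_1+\Phi_2$.

Fix $v\in V_1\setminus\HH_1$ and put $q=x_v^TY_1x_v$. Then $q/(1+q)=x_v^T(Y_1^{-1}+x_vx_v^T)^{-1}x_v$. The values of this last quadratic form at the rows in $\HH_1\cup\{v\}$ are exchangeable and sum to at most $d$. Hence $\E[q/(1+q)]\le4d/m$.

Now condition on the rows of $S$ in $\HH_1$. Each edge in $J_1$ meets $v$ independently with probability $4/(3m)$. Given these edges, $q$ has mean $\mu=\sum_{i\sim v}u_i^TY_1u_i$ over the signs, and second moment at most $3\mu^2$ by~\eqref{eq:khin}. By Cauchy--Schwarz, the mean of $q/(1+q)$ over the signs is at least
\[
\frac{\mu^2}{\mu+3\mu^2}\ge\frac{\mu'}{1+3\mu'},\qquad\text{where }\mu'=\sum_{i\sim v}\min\{1,u_i^TY_1u_i\}.
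\]
The variable $\mu'$ has conditional mean $\nu=4\Phi_1/(3m)$ and second moment at most $\nu+\nu^2$. By Cauchy--Schwarz again, the conditional mean of $\mu'/(1+3\mu')$ is at least $\nu/(4+3\nu)\ge\min\{1,\Phi_1/m\}/7$.

It follows that $\E\min\{m,\Phi_1\}\le28d$, so $\Prb[\Phi_1\ge112d]\le1/4$. The same holds for $\Phi_2$. Thus $\Phi_\HH\le224d$ with probability at least $1/2$. Lemma~\ref{lem:conc} now gives $\E\Phi_\HH\le225d$, and then the claim.
\end{proof}

The following lemma is where the second nonzero enters. To recover coordinate $i$ from one of its rows, we must subtract the other coordinates in that row. Each of those can be recovered from its other row, and so on. The resulting branching process is subcritical, and it gets stuck only on a cycle. The proof is in Section~\ref{app:path}.

\begin{lemma}\label{lem:path}
We have $\E\tr Y\lesssim d$, \ $\E\Psi(X)\lesssim m$, and
\[
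\pi:=\sum_{i=1}^n\Prb[y_i>K]\lesssim d^{-1/4}+d/m .
\]
\end{lemma}

By Lemma~\ref{lem:conc}, each of the bounds $\tr Y\le Cd$ and $\Psi(X)\le Cm$ then fails with probability at most $\delta$.

\subsection{Resampling one column}\label{sec:loo}

Fix $i$. We drop it from most of the notation. Let $u=u_i$, and let $s$ be column $i$ of $S$. Let $S_-$ be $S$ with that column set to zero, and put
\[
X_-=S_-U,\qquad g=X_-^Ts,\qquad \bar M=X_-^TX_-+2uu^T+tI,\qquad \bar Y=\bar M^{-1},\qquad\alpha=u^T\bar Yu .
\]
Write $\E_i$ for the expectation over $s$ with $S_-$ fixed. The matrix $\bar M$ does not depend on $s$, and $\E_is=0$. Since $X=X_-+su^T$ and $\|s\|^2=2$,
\[
M=\bar M+ug^T+gu^T .
\]
For every $\theta$ we have $\|X\theta\|^2\le2\|X_-\theta\|^2+4(u^T\theta)^2$, and the same with $X$ and $X_-$ exchanged. Also $(u^T\theta)^2\le y_i\,\theta^TM\theta$. Hence
\begin{equation}\label{eq:compare}
\tfrac12M\preceq\bar M\preceq\kappa_iM,\qquad\text{where }\kappa_i=2+6y_i\le8/t .
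\end{equation}
We will also use that $\alpha\le\min\{1/2,\,2y_i\}$ and $\|\bar Y^{1/2}X_-^T\|\le1$. The latter gives $g^T\bar Yg\le2$.

\begin{lemma}\label{lem:cond}
There is an event $\GG_i$, determined by $S_-$ and of probability at least $1-\delta$, on which $\E_if_i^{10}\lesssim1$ and, for every matrix $B$ determined by $S_-$,
\[
\E_i\big[f_i^{10}\|Bs\|^2\big]\lesssim\|B\|_F^2/m .
\]
\end{lemma}
\begin{proof}
Let $\GG_i=\{\Psi(X_-)\le Cm\}$. Since $|\Psi(X_-)-\Psi(X)|\le15d^{1/3}$, this event has probability at least $1-\delta$ for a suitable $C$.

Write $s=\sigma_1e_{v_1}+\sigma_2e_{v_2}$ with $v_k\in V_k$, and condition on $\sigma_1$ and $v_1$. Let $X'=X_-+\sigma_1e_{v_1}u^T$, and let $z^T$ be row $v_2$ of $X'$. Then $\sigma_2u=x_{v_2}-z$, and the other rows of $X$ and $X'$ agree. Put $M'=M-x_{v_2}x_{v_2}^T$. By Cauchy--Schwarz,
\begin{equation}\label{eq:decode}
(u^T\theta)^2\le\big(|x_{v_2}^T\theta|+|z^T\theta|\big)^2\le(1+z^TM'^{-1}z)\big((x_{v_2}^T\theta)^2+\theta^TM'\theta\big).
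\end{equation}
Thus $y_i\le1+q_{v_2}(X')$. On $\GG_i$, the conditional mean of $f_i^{10}$ is therefore at most $\Psi(X')/m\lesssim1$. The same holds if we condition on $\sigma_2$ and $v_2$ instead. The lemma follows from $\|Bs\|^2\le2\|Be_{v_1}\|^2+2\|Be_{v_2}\|^2$.
\end{proof}

\subsection{Satisfying condition~(\ref{eq:c1})}

We bound the inverse moments of $M$ one after another.

\begin{lemma}\label{lem:min}
$\Prb[\lambda_{\min}(X^TX)<t]\lesssim d^{-1/9}+d/m$.
\end{lemma}
\begin{proof}
We will show that, for each integer $2\le p\le10$,
\begin{equation}\label{eq:rec}
\E\tr Y^p\lesssim\E\tr Y^{p-1}+t^{-p}\pi+1 .
\end{equation}
Starting from $\E\tr Y\lesssim d$, this gives $\E\tr(tY)^{10}\lesssim t^{10}d+\pi\lesssim d^{-1/9}+d/m$. If $\lambda_{\min}(X^TX)<t$, then $\tr(tY)^{10}>2^{-10}$. So the lemma follows by Markov's inequality.

Fix $i$ with $u\ne0$; the other indices contribute nothing below. Let
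\[
D_i=|u^T(Y^p-\bar Y^p)u|+|u^T(Y^p-\bar Y^p)g| .
\]
Put $\rho=\sqrt{d/m}$ and $\beta=g^T\bar Yg+\rho^2$, so that $\rho^2\le\beta\le3$. Let $W$ be the $d\times2$ matrix with columns $u/\sqrt\alpha$ and $g/\sqrt\beta$, and let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $M-\bar M=\sqrt{\alpha\beta}\,WJW^T$. Two applications of the resolvent identity give
\[
Y=\bar Y+\bar YW\Gamma W^T\bar Y,\qquad \Gamma=-\sqrt{\alpha\beta}\,J+\alpha\beta\,JW^TYWJ .
\]
Since $\tr(W^T\bar YW)\le2$ and $Y\preceq\kappa_i\bar Y$, we have $\|\Gamma\|\lesssim\kappa_i\sqrt{\alpha\beta}$.

Let $\nu_a=\tr(W^T\bar Y^{a+1}W)$. This is the $a$-th moment of a measure on $(0,\infty)$ of mass $\nu_0\le2$. So $\nu_a\le2\nu_{p-1}^{a/(p-1)}$ for $0\le a\le p-1$, by H\"older's inequality. Now expand $W^T(Y^p-\bar Y^p)W$. Each term is a product of $j\ge1$ copies of $\Gamma$ and $j+1$ matrices $W^T\bar Y^{a+1}W$, whose indices $a\ge0$ sum to $p-1$. Hence $\|W^T(Y^p-\bar Y^p)W\|\lesssim\kappa_i^p\sqrt{\alpha\beta}\,\nu_{p-1}$. Multiplying by $\alpha+\sqrt{\alpha\beta}\lesssim\sqrt\alpha$, we get
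\begin{equation}\label{eq:D}
D_i\lesssim\kappa_i^p\alpha\sqrt\beta\,\nu_{p-1}\le\frac{\kappa_i^p}{\rho}\big(\beta\,u^T\bar Y^pu+\alpha\,g^T\bar Y^pg\big).
\end{equation}
Let $\Sigma=\sum_i\E\,u^T\bar Y^pu$, where $u$ and $\bar Y$ depend on $i$. We split $\sum_i\E D_i$ into three parts.

\emph{On $\GG_i\cap\{y_i\le K\}$.} Here $\kappa_i^p\lesssim f_i^{10}$. Lemma~\ref{lem:cond} and $X_-^TX_-\preceq\bar M$ give
\[
\E_i[f_i^{10}\beta]\lesssim\rho^2,\qquad \E_i[f_i^{10}g^T\bar Y^pg]\lesssim\tr(\bar Y^{p-1})/m .
\]
By~\eqref{eq:compare}, $\alpha\tr\bar Y^{p-1}\lesssim y_i\tr Y^{p-1}$. So this part is at most a constant times
\[
\rho\Sigma+\frac{\E[\tr Y\,\tr Y^{p-1}]}{\rho m}\lesssim\rho\Sigma+\E\tr Y^{p-1}+1 .
\]
The last step uses that $\tr Y\le Cd$ except with probability $\delta$, and that $\|Y\|\le1/t$ always.

\emph{Off $\GG_i$.} By~\eqref{eq:D}, $D_i\lesssim\rho^{-1}t^{-2p}\|u_i\|^2$. So this part is at most $C\rho^{-1}t^{-2p}d\,\delta\lesssim1$.

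\emph{On $\{y_i>K\}$.} We have $g=X_-^Ts=X^Ts-2u$, and both $\|\bar Y^pX_-^T\|$ and $\|Y^pX^T\|$ are at most $t^{-p}$. So $D_i\lesssim t^{-p}$, and this part is at most $Ct^{-p}\pi$.

Writing $R$ for the right side of~\eqref{eq:rec}, we have shown that $\sum_i\E D_i\lesssim\rho\Sigma+R$. On the other hand, $X^TX=\sum_i(2u+g)u^T$, so
\[
\tr Y^{p-1}\ge\tr(Y^pX^TX)=\sum_iu^TY^p(2u+g).
\]
Replace $Y$ by $\bar Y$ in each summand and use $\E_ig=0$. This yields $\E\tr Y^{p-1}\ge2\Sigma-2\sum_i\E D_i$. Since $\rho$ is small, we conclude that $\Sigma\lesssim R$. Finally, $\E\tr Y^p=\sum_i\E\,u^TY^pu\le\Sigma+\sum_i\E D_i\lesssim R$, which is~\eqref{eq:rec}.
\end{proof}

\subsection{Satisfying condition~(\ref{eq:c2})}

The next bound loses no power of $t$. Its proof compares the true and sketched norms of the residual of the ridge solution.

\begin{lemma}\label{lem:stable}
The vector $\hat z=YX^TSr$ satisfies $\E\|\hat z\|^2\lesssim d/m$.
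\end{lemma}
\begin{proof}
Let $F(w)=\|Sw\|^2+t\|w\|^2$. On the affine space $\{r-Uz:z\in\R^d\}$, the minimizer of $F$ is $\hat w=r-U\hat z$, and $\|\hat w\|^2=1+\|\hat z\|^2$. For each $i$, in the notation of Section~\ref{sec:loo}, let $T_i=\hat w_i\,s^TS_-\hat w$. Then $F(\hat w)=(2+t)\|\hat w\|^2+\sum_iT_i$. Since $\E F(\hat w)\le\E F(r)=2+t$,
\begin{equation}\label{eq:gap}
(2+t)\,\E\|\hat z\|^2\le-\sum_i\E T_i .
\end{equation}

Fix $i$. Let $\bar w$ minimize $\bar F(w)=\|S_-w\|^2+2w_i^2+t\|w\|^2$ on the same affine space. Put $\tau_i=\bar w_i$ and $h=S_-\bar w$. Neither depends on $s$. Let
\[
\xi=(s^Th)u+\tau_ig=(uh^T+\tau_iX_-^T)s .
\]
Since $F(w)=\bar F(w)+2w_i\,s^TS_-w$, we have
\[
F(\bar w-U\theta)=\bar F(\bar w)+2\tau_i\,s^Th-2\theta^T\xi+\theta^TM\theta .
\]
So $\hat w=\bar w-U\zeta$ with $\zeta=Y\xi$. Using $\xi=M\zeta$ and $2(u^T\zeta)(g^T\zeta)=\zeta^T(M-\bar M)\zeta$, we obtain the identity
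\[
T_i=(\tau_i-u^T\zeta)(s^Th-g^T\zeta)=\tau_i\,s^Th-\Delta_i,\qquad\Delta_i=\tfrac12\,\zeta^T(M+\bar M)\zeta\ge0 .
\]
The term $\tau_is^Th$ has mean zero. With $\Delta=\sum_i\E\Delta_i$, inequality~\eqref{eq:gap} thus gives $\E\|\hat z\|^2\le\Delta$. Moreover $(u^T\zeta)^2\le\Delta_i$, because $\bar M\succeq2uu^T$. Hence $\tau_i^2\le2\hat w_i^2+2\Delta_i$, and
\begin{equation}\label{eq:tau}
\sum_i\E\tau_i^2\le2+4\Delta .
\end{equation}

By~\eqref{eq:compare}, $\Delta_i\le\kappa_i\,\xi^TY\xi\le\kappa_i^2\,\xi^T\bar Y\xi$. We have $\kappa_i^2\le64f_i^{10}$: this is clear if $y_i\le K$, and otherwise it follows from $t^{-2}\le K^{10}$. Apply Lemma~\ref{lem:cond} with $B=\bar Y^{1/2}(uh^T+\tau_iX_-^T)$. On $\GG_i$ it gives
\begin{equation}\label{eq:good}
\E_i\Delta_i\lesssim(\alpha\|h\|^2+d\,\tau_i^2)/m .
\end{equation}
Let $\Omega=1+\|Sr\|^2$, so that $\E\Omega^2\lesssim1$ by~\eqref{eq:amm}. We have $\|h\|^2+t\|\bar w\|^2\le\bar F(r)\lesssim\Omega$. Together with $\alpha\le2y_i$, this gives
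\begin{equation}\label{eq:h}
\sum_i\E[\alpha\|h\|^2]\lesssim\E[\Omega\tr Y]\lesssim d+(d/t)\sqrt\delta\lesssim d .
\end{equation}
Off $\GG_i$ we use $\alpha\le\|u_i\|^2/t$ and $\tau_i^2\le(r_i^2+\|u_i\|^2)\|\bar w\|^2$. These give
\[
\Delta_i\lesssim t^{-2}(\alpha\|h\|^2+\tau_i^2)\lesssim t^{-3}(r_i^2+\|u_i\|^2)\,\Omega .
\]
So the complements of the events $\GG_i$ contribute at most $Ct^{-3}(d+1)\sqrt\delta\lesssim1/m$ to $\Delta$.

Combining this with~\eqref{eq:tau}, \eqref{eq:good}, and~\eqref{eq:h}, we get $\Delta\lesssim(d/m)(1+\Delta)$. Since $\Delta$ is finite and $d/m$ is small, $\Delta\lesssim d/m$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:one}}\label{sec:complete}

Suppose first that~\eqref{eq:range} holds. By Lemma~\ref{lem:min}, condition~\eqref{eq:c1} fails with probability at most $C(d^{-1/9}+d/m)$. By Lemma~\ref{lem:stable} and Markov's inequality, condition~\eqref{eq:c2} fails with probability at most $Cd/(\epsilon m)$. Since $d\ge C_0/1000$ and $m\ge C_0d/\epsilon$, the sum is below $.05$ for large $C_0$.

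Now suppose that $m>1000d^2$, and take $t=1$. By~\eqref{eq:amm}, $\E\|X^TX-2I\|_F^2\le.004$, so~\eqref{eq:c1} fails with probability at most $.004$. Since $U^Tr=0$, \eqref{eq:amm} also gives $\E\|X^TSr\|^2\le4d/m$. So~\eqref{eq:c2} fails with probability at most $16/C_0$.

In both cases Lemma~\ref{lem:struct} gives the accuracy claim. To form $SA$, each nonzero entry of $A$ is added to or subtracted from two entries of a $2m\times d$ array. Drawing $S$, forming $Sb$, and initializing the array take $O(n+md)$ operations. \qed

\section{An iterative algorithm for high accuracy}\label{sec:two}

\subsection{The algorithm and its guarantee}

Fix $\eta\in(0,1]$, and fix $\omega>2$ as in Theorem~\ref{thm:main}. Constants in this section may depend on both. We use the fast embedding theorem of~\cite{CDDR}: in $O(\nnz(A)+n+d^{2+\eta})$ time one can compute a matrix $\Pi A$ with $O(d)$ rows such that, with probability at least $.9$,
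\begin{equation}\label{eq:ose}
\tfrac12\|Ax\|\le\|\Pi Ax\|\le2\|Ax\|\qquad\text{for all }x\in\R^d .
\end{equation}
Let $N=\nnz(A)+n+d^{2+\eta}$, increased to a sufficiently large constant if necessary.

\begin{framed}
\noindent\textbf{Algorithm 2.} \textbf{Input:} $A$, $b$, $\epsilon\in(0,1)$. \textbf{Output:} $\xt\in\R^d$.
\begin{enumerate}
\item Let $x$ be the output of Algorithm~1 with accuracy $1/2$. Compute $P=4(\Pi A)^T\Pi A$ and its inverse.
\item Let $m=4\lceil\sqrt N\rceil$, $\Lambda=60\ln^2m$, and $J=\lceil16\Lambda\ln m\rceil$.
\item Repeat $\lceil7\ln(20/\epsilon)/(\eta\ln N)\rceil$ times:
\begin{itemize}
\item Draw a fresh two-sparse sketch $S\in\R^{2m\times n}$. Form $SA$ and $g=A^T(b-Ax)$.
\item From $z_0=0$, compute $z_{j+1}=z_j+(\Lambda P)^{-1}\big(g-\frac12(SA)^T(SAz_j)\big)$ for $0\le j<J$.
\item Replace $x$ by $x+z_J$ if this decreases $\|Ax-b\|$.
\end{itemize}
\item Return $\xt=x$.
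\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:two}
With probability at least $.8$, the output of Algorithm~2 satisfies~\eqref{eq:err}, and hence~\eqref{eq:guar}. Its running time is
\[
O\Big(d^\omega+N\Big(1+\frac{\ln(1/\epsilon)}{\ln N}\Big)\Big).
\]
\end{theorem}

\noindent\textbf{Remark.} Taking $\eta=\min\{1,\omega-2\}$ and using $N\ge n$ gives Theorem~\ref{thm:main}(b).

\subsection{Proof of Theorem~\ref{thm:two}}

Let $H=A^TA$ and $\tilde H=\frac12(SA)^TSA$.

\begin{lemma}\label{lem:top}
With probability at least $1-2/m$, we have $\tilde H\preceq\Lambda H$.
\end{lemma}
\begin{proof}
Let $X_1$ be the half of $X$ indexed by $V_1$. For each $v$, the sum $\sum_{i\sim v}\|u_i\|^2$ has independent terms in $[0,1]$ and mean $d/m\le1$. Its exponential therefore has mean at most $e^{e-1}$. So with probability at least $1-1/(2m)$, all $m$ such sums are at most $\nu=2\ln m+3$.

Given the positions, $X_1=\sum_i\sigma_iB_i$, where the $\sigma_i$ are independent signs, $B_i=e_{v(i)}u_i^T$, and $v(i)$ is the endpoint of $i$ in $V_1$. On the event above, $\|\sum_iB_iB_i^T\|$ and $\|\sum_iB_i^TB_i\|$ are at most $\nu$. Under this condition, the inequality for matrix Rademacher series~\cite{Tro} states that $\Prb[\|X_1\|\ge y]\le(m+d)e^{-y^2/(2\nu)}$. For $y^2=2\nu\ln(4m^2)\le\Lambda$, this is at most $1/(2m)$. The other half of $X$ is treated in the same way.
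\end{proof}

Condition on~\eqref{eq:ose}, so that $H\preceq P\preceq16H$. Write $\|z\|_B^2=z^TBz$. Consider one round, and let $e=\xo-x$, so that $g=He$. Define $z_j^*$ by the recursion for $z_j$ with $H$ in place of $\tilde H$. These vectors do not depend on $S$, and
\[
\|e-z_j^*\|_P\le\big(1-\tfrac1{16\Lambda}\big)^j\|e\|_P .
\]
In particular, $\|z_j^*\|_P\le2\|e\|_P$ and $\|e-z_J^*\|_P\le\|e\|_P/m$. Subtracting the two recursions gives
\[
z_{j+1}-z_{j+1}^*=\big(I-(\Lambda P)^{-1}\tilde H\big)(z_j-z_j^*)-(\Lambda P)^{-1}(\tilde H-H)z_j^* .
\]
On the event of Lemma~\ref{lem:top}, the first matrix on the right does not increase $\|\cdot\|_P$. Therefore
\[
\|z_J-z_J^*\|_P\le\frac1\Lambda\sum_{j<J}\|(\tilde H-H)z_j^*\|_{H^{-1}}=\frac1{2\Lambda}\sum_{j<J}\|U^T(S^TS-2I)Az_j^*\| .
\]
By~\eqref{eq:amm}, the right side has mean square at most $C(J/\Lambda)^2(d/m)\|Ae\|^2$. Off the event of Lemma~\ref{lem:top}, the acceptance test keeps the error from growing. Since $d/m\le N^{-\eta/6}$, the error $e'$ after the round satisfies
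\[
\E\|Ae'\|^2\le C\,\frac{d\ln^2m}{m}\,\|Ae\|^2\le N^{-\eta/7}\|Ae\|^2 .
\]
By Theorem~\ref{thm:one}, the initial error satisfies $\|Ae\|^2\le\Z^2$ with probability at least $.95$. Given this, the final error has mean square at most $\epsilon\Z^2/20$. By Markov's inequality, the total failure probability is at most $.1+.05+.05$.

Step~1 takes $O(N+d^\omega)$ time. One round takes $O(\nnz(A)+n+Jmd)$ time, and $Jmd=O(N^{1-\eta/6}\ln^3N)=O(N)$. \qed

\subsection{The number of rounds}

Algorithm~2 accesses $A$ only through products $Av$ and $A^Ty$; a sketch with $k$ rows amounts to $k$ products of the second kind. The next theorem shows that, in this model, even sketches with $n/4$ rows cannot remove the factor $\ln(1/\epsilon)/\ln n$. The proof is in Section~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $d$ be sufficiently large, $n\ge16d$, and $\epsilon\in(0,1)$. Suppose that an algorithm is given $b$ and accesses $A$ adaptively through at most $n/4$ products $A^Ty$ and at most $T\le d/4$ products $Av$. If on every input it achieves $\|A\xt-b\|\le(1+\epsilon)\Z$ with probability at least $1/2$, then
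\[
T\ge\frac{\ln(1/\epsilon)}{\ln(800n/d)}-2 .
\]
\end{theorem}

\section{Appendix}

\subsection{The proof of Lemma~\ref{lem:path}}\label{app:path}

Fix $p\in\{10,50\}$. For a set $Q$ of vertices, thought of as deleted, define
\begin{align*}
Y_Q&=\Big(tI+\sum_{v\notin Q}x_vx_v^T\Big)^{-1},& y_i(Q)&=u_i^TY_Qu_i,& a_i(Q)&=\min\{1,y_i(Q)\},\\
f_i(Q)&=\min\{K,\max\{1,y_i(Q)\}\},& \ell_v(Q)&=1+\sum_{j\sim v}a_j(Q).
\end{align*}
All of these increase with $Q$. None depends on the signs in the rows that belong to $Q$.

\paragraph{Two local inequalities.}
Let $v\notin Q$ be an endpoint of $i$, and let $z=x_v-S_{vi}u_i$. The argument in~\eqref{eq:decode}, with $M'=Y_{Q\cup\{v\}}^{-1}$, gives
\begin{equation}\label{eq:edge}
f_i(Q)\le\min\{K,\,1+z^TY_{Q\cup\{v\}}z\}.
\end{equation}
Next let $v\in Q$, let $I$ be a set of edges at $v$, and let $z=\sum_{j\in I}S_{vj}u_j$. Write $\E_v$ for the average over the signs in row $v$. Then
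\begin{equation}\label{eq:vertex}
\E_v\min\{K,1+z^TY_Qz\}^p\le C\,\ell_v(Q)^p\Big(1+\sum_{j\in I}a_j(Q)f_j(Q)^p\Big).
\end{equation}
Indeed, if $y_j(Q)>K$ for some $j\in I$, then the sum on the right is at least $K^p$. Otherwise $y_j(Q)=a_j(Q)f_j(Q)$ for all $j\in I$. By~\eqref{eq:khin}, the left side is then at most $C(1+\sum_{j\in I}a_j(Q)f_j(Q))^p$, and H\"older's inequality gives~\eqref{eq:vertex}.

\paragraph{Expansion over paths.}
A \emph{path} of length $L\ge0$ is a sequence $v_0,i_1,v_1,\dots,i_L,v_L$ in which the edge $i_k$ joins $v_{k-1}$ to $v_k$, the edges are distinct, and $v_0,\dots,v_{L-1}$ are distinct. It is \emph{closed} if $v_L$ equals an earlier vertex, and \emph{open} otherwise. Let $Q=\{v_0,\dots,v_L\}$ and $Q^-=\{v_0,\dots,v_{L-1}\}$. The weight of the path is
\[
w=\prod_{v\in Q}\ell_v(Q)^p\prod_{k=1}^La_{i_k}(Q).
\]
Define $w^-$ in the same way with $Q^-$ in place of $Q$ throughout, so that $w^-\le w$. Summing over paths of length $L$, put
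\[
N_L=\E\sum_{\text{open}}w,\qquad N_L'=\E\sum_{\text{closed}}w,\qquad R_L=\E\sum_{\text{all}}w^-f_{i_L}(Q^-)^p\quad(L\ge1).
\]
Clearly $R_L\le K^p(N_L+N_L')$. We claim that
\begin{equation}\label{eq:R}
R_L\le K^pN_L'+CN_L+CR_{L+1}.
\end{equation}
Closed paths contribute at most $K^pN_L'$. For an open path, $w^-\le w/\ell_{v_L}(Q)^p$, and this upper bound does not depend on the signs in row $v_L$. Apply~\eqref{eq:edge} to $i_L$, $v_L$, and $Q^-$, and then apply~\eqref{eq:vertex}. We obtain
\[
\E_{v_L}\big[w^-f_{i_L}(Q^-)^p\big]\le Cw+C\sum_{j\sim v_L,\ j\ne i_L}w\,a_j(Q)f_j(Q)^p .
\]
Each $j$ in this sum extends the path to one of length $L+1$, and the summand is the term of that path in $R_{L+1}$. This proves~\eqref{eq:R}.

\paragraph{Counting paths.}
Let $L\le L_*=\lceil\ln m\rceil+1$, and fix the sequence $v_0,\dots,v_L$. Choose a set $\HH\subset V_1$ of $m/2$ rows disjoint from $Q$, and condition on the rows of $S$ in $\HH$. This fixes $\Phi=\Phi_\HH$ and its summands $\hat a_1,\dots,\hat a_n\in[0,1]$, and we have $a_j(Q)\le\hat a_j$. The edges remain independent. Each joins two given vertices of $Q$ with probability at most $2/m^2$, and meets $Q$ with probability at most $2(L+1)/m$.

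Suppose that distinct edges $i_1,\dots,i_L$ are in the required places. Since $1+y\le e^y$,
\[
\prod_{v\in Q}\ell_v(Q)^p\le\exp\Big(2pL+2p\sum_j\hat a_j\Big),
\]
where $j$ runs over the other edges that meet $Q$. Each other edge $j$ contributes an independent factor whose mean is at most $1+2(L+1)e^{2p}\hat a_j/m$. Summing over $i_1,\dots,i_L$, the conditional expected weight of all paths with this vertex sequence is at most
\[
\big(2e^{2p}\Phi/m^2\big)^L\exp\big(2e^{2p}(L+1)\Phi/m\big).
\]
By Lemma~\ref{lem:half}, $\Phi\le226d\le m$ except with probability $\delta$, and $\Phi\le d/t$ always. So the unconditional expected weight is at most
\[
C\,(Cd/m^2)^L\big(1+\delta\,t^{-L}e^{C(L+1)/t}\big)\lesssim(Cd/m^2)^L .
\]
Here we used that $(L+1)/t=O(d^{1/9}\ln d)$, while $\ln(1/\delta)$ has order $d^{1/3}$. There are at most $(2m)^{L+1}$ vertex sequences, of which at most $L(2m)^L$ are closed. Hence
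\[
N_L\lesssim m\,(Cd/m)^L,\qquad N_L'\lesssim L\,(Cd/m)^L\qquad(L\le L_*).
\]

\paragraph{Conclusion.}
Iterate~\eqref{eq:R} up to $L_*$. Since $d/m$ is small,
\[
R_1\le\sum_{L=1}^{L_*}C^L(N_L+K^pN_L')+C^{L_*}K^pN_{L_*}\lesssim d+K^pd/m .
\]
For the last term we used $m(Cd/m)^{L_*-1}\le1$.

By monotonicity, $R_1\ge\E\sum_ia_i(\emptyset)f_i^p$. Taking $p=50$ gives $\pi\le K^{-50}R_1\lesssim d^{-1/4}+d/m$. Now take $p=10$, so that $R_1\lesssim d$. We have $y_i\le a_i(\emptyset)f_i^{10}$, because $y_i\le1/t\le K^{10}$. Hence $\E\tr Y\lesssim d$. Finally, apply~\eqref{eq:vertex} with $Q=\{v\}$ and with $I$ the set of all edges at $v$, and sum over $v$. This gives $\E\Psi(X)\le C(N_0+R_1)\lesssim m$. \qed

\subsection{The proof of Theorem~\ref{thm:lower}}\label{app:lower}

We use the conditioning property of Gaussian matrices that is standard in matrix-vector lower bounds; see, for example,~\cite{BHSW}. Let $A$ have independent standard Gaussian entries, and let $b=e_1$. Fix the random bits of the algorithm so that it succeeds with probability at least $1/2$ over $A$.

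We add some queries. The algorithm first asks for $A^Tb$, it finally asks for $A\xt$, and after each product $Av$ it asks for $A^T(Av)$. There are still at most $n/2$ products with $A^T$. We may assume that the vectors multiplied by $A$ are orthonormal vectors $v_1,\dots,v_{T+1}$ whose span contains $\xt$. Let $x^{(j)}$ be the component of $\xo$ orthogonal to $v_1,\dots,v_j$. With probability $1-e^{-\Omega(d)}$, all singular values of $A$ lie in $[\sqrt n/2,2\sqrt n]$ and $\|A^Tb\|\ge\sqrt d/2$. In that case $\|x^{(0)}\|\ge\sqrt d/(8n)$.

Condition on the answers received before the query $v=v_{j+1}$. Let $\mathcal V$ be the span of $v_1,\dots,v_j$, and let $\mathcal L$ be the span of the vectors multiplied by $A^T$ so far. The block $B$ of $A$ that maps $\mathcal V^\perp$ to $\mathcal L^\perp$ is still standard Gaussian, and the rest of $A$ is known. Since $A\mathcal V\subset\mathcal L$, the matrix $A^TA$ is a known matrix plus $B^TB$. Eliminating the $\mathcal V$-coordinates from the normal equations gives $H'x^{(j)}=c$. Here $c$ is known, the Schur complement $H'$ is a known matrix plus $B^TB$, and $\|H'\|\le\|A\|^2$.

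Let $P$ be the orthogonal projector onto the complement of $\mathcal V$, $v$, and $c$. Its rank is at least $d/2$. Given $Bv$, the vector $PH'v$ is Gaussian with covariance $\|Bv\|^2P$. A nonzero mean only lowers the probability that its norm is small. So with probability $1-e^{-\Omega(d)}$ we have $\|Bv\|^2\ge n/4$ and $\|PH'v\|\ge\sqrt{nd}/4$.

Write $x^{(j)}=\lambda v+x^{(j+1)}$. Since $PH'x^{(j)}=0$, on the events above we have $|\lambda|\sqrt{nd}/4\le4n\|x^{(j+1)}\|$. Hence $\|x^{(j)}\|\le17\sqrt{n/d}\,\|x^{(j+1)}\|$. By a union bound over $j$, with probability greater than $1/2$,
\[
\|A(\xt-\xo)\|^2\ge\frac n4\,\|x^{(T+1)}\|^2\ge\frac d{256n}\Big(\frac d{289n}\Big)^{T+1}.
\]
When the algorithm succeeds, the left side is at most $3\epsilon\Z^2\le3\epsilon$. Therefore $\epsilon\ge(d/(800n))^{T+2}$. \qed

\end{document}
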